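\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\Cont}{\mathcal{C}}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
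\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Matrices of Cochains and Derived Hecke Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note has three aims. First, we write the derived Hecke algebra of a compact open subgroup of a locally profinite group as an algebra of invariant matrices whose entries are group cochains. Second, we observe that transposing a matrix and reading each entry backwards is an anti-involution of this dg algebra. This gives an elementary proof of the theorem of Heyer--Mann that the anti-involution of Schneider--Sorensen lifts to the derived Hecke algebra. The construction works over every commutative ring and needs no bound on cohomological dimension. Third, we extend the formula to dualizable weights and identify it with cohomological duality.
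\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hecke algebras turn questions about smooth representations into questions about modules. Given a commutative ring $\Lambda$, a locally profinite group $G$ and a compact open subgroup $K$, the Hecke algebra is the endomorphism algebra of $\cInd_K^G\one$. Its left and right modules can be traded for one another, for the following classical reason.

\begin{example}[Transposition]\label{ex:classical}
Put $X=G/K$, so that $\cInd_K^G\one=\Lambda[X]$. An endomorphism of this representation is a $G$-invariant $X\times X$-matrix over $\Lambda$ with finitely many non-zero entries in each column. Such a matrix also has finitely many non-zero entries in each row (Lemma~\ref{lem:finite}). Hence transposition is an anti-involution of the Hecke algebra. On double cosets it is $KgK\mapsto Kg^{-1}K$.
\end{example}

When the functor of $K$-invariants is not exact, as happens for $p$-adic groups in characteristic $p$, one follows Schneider \cite{Sch} and works with the \emph{derived Hecke algebra}
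\[
\Hecke_K^\bullet\coloneqq\RHom_G(\cInd_K^G\one,\cInd_K^G\one).
\]
Ollivier--Schneider \cite[Proposition~6.1]{OS} found an anti-involution on its cohomology in the pro-$p$ Iwahori case. Schneider--Sorensen \cite[\S2.2]{SS} generalized the construction and left open how it behaves with respect to the product before one passes to cohomology \cite[Remark~2.5]{SS}. Heyer--Mann \cite[Theorem~1.4.4]{HM} then lifted it to an anti-involution of $\Hecke_K^\bullet$. Their proof builds a 6-functor formalism on condensed anima, identifies sheaves on $*/G$ with smooth representations, shows that $*/K$ is cohomologically proper, and passes to adjoint morphisms in the $(\infty,2)$-category of kernels. A computation with the stack $K\backslash G/K$ gives the comparison with \cite{SS}.

We show that the argument of Example~\ref{ex:classical} proves their theorem once the ring of entries is changed. There are three steps:
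\begin{enumerate}[(a)]
\item We replace $\Lambda$ by a dg algebra $A$ of homogeneous cochains on $G$, and check that invariant matrices over $A$ compute $\Hecke_K^\bullet$.
\item We transpose. Since $A$ is not commutative, we must also apply an anti-involution to the entries, and reversing the arguments of a cochain is one.
\item We allow coefficients in a dualizable representation of $K$, and identify the resulting duality.
\end{enumerate}
These steps occupy \S\ref{sec:cochains}, \S\ref{sec:involution} and \S\ref{sec:weights}. The appendix proves two standard facts about complexes. The tools are Frobenius reciprocity, Shapiro's lemma and injective resolutions; no result of \cite{HM} enters the proofs.

\subsection{The anti-involution}\label{sec:intro.inv}

The entire construction fits into two definitions.

\begin{definition}\label{def:A}
Let $S$ be the commutative $\Lambda$-algebra of functions $s\colon G\to\Lambda$ that are left invariant under some open subgroup, with $G$ acting by $(gs)(h)=s(g^{-1}h)$. The \emph{cochain algebra} $A$ has terms $A^n=S^{\otimes(n+1)}$ for $n\ge0$, with the diagonal action of $G$. Its differential, its product and its \emph{reversal} $\tau$ are
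\begin{align*}
d(s_0\otimes\dots\otimes s_n)&=\sum_{i=0}^{n+1}(-1)^i\,s_0\otimes\dots\otimes s_{i-1}\otimes1\otimes s_i\otimes\dots\otimes s_n,\\
(s_0\otimes\dots\otimes s_m)(t_0\otimes\dots\otimes t_n)&=s_0\otimes\dots\otimes s_mt_0\otimes\dots\otimes t_n,\\
\tau(s_0\otimes\dots\otimes s_n)&=(-1)^{n(n+1)/2}\,s_n\otimes\dots\otimes s_0.
\end{align*}
\end{definition}

\begin{definition}\label{def:Mat}
Let $X=G/K$ and let $W$ be a complex of smooth $G$-representations. We write $\Mat(X;W)$ for the complex whose elements of degree $n$ are the maps $f\colon X\times X\to W^n$ that satisfy $f(gy,gx)=gf(y,x)$ and vanish outside finitely many $G$-orbits. The differential acts on the entries. On $\Mat(X;A)$ we use the matrix product
\[
(ef)(z,x)=\sum_{y\in X}e(z,y)f(y,x).
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a commutative ring, $G$ a locally profinite group and $K\subseteq G$ a compact open subgroup.
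\begin{enumerate}[(i)]
\item $\Mat(X;A)$ is a dg algebra, and it is connected to $\Hecke_K^\bullet$ by quasi-isomorphisms of dg algebras.
\item The formula
\[
f^\dagger(x,y)\coloneqq\tau\bigl(f(y,x)\bigr)
\]
defines an anti-involution of the dg algebra $\Mat(X;A)$. It therefore defines a canonical anti-involution
\[
\Inv\colon(\Hecke_K^\bullet)^\op\isoto\Hecke_K^\bullet
\]
in $\Alg(\D(\Lambda))$.
\item If $\Lambda$ is a field of characteristic $p>0$ and $G$ is a $p$-adic Lie group, then $\Inv$ induces the anti-involution of Schneider--Sorensen on cohomology.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (i) and (ii) are Proposition~\ref{prop:transpose}, translated to $\D(\Lambda)$ as in Remark~\ref{rem:infty}. Part (iii) is Proposition~\ref{prop:SS}.
\end{proof}

For $\Lambda$ and $G$ as in (iii) and $K$ without $p$-torsion, this gives \cite[Theorem~1.4.4]{HM}. Note that $\Mat(X;A)$ and $\dagger$ involve no choices, and that $\dagger$ squares to the identity on the nose.

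\begin{remark}
The ingredients have precedents. The complex $A$ is the Amitsur complex \cite{Ami} of $\Lambda\to S$; for compact $G$ it is the usual complex of homogeneous cochains with the cup product. The sign in $\tau$ is the familiar one for the opposite of a simplicial object \cite[Tag~00RA]{Ker}. Venkatesh \cite[\S2.3]{Ven} describes the \emph{cohomology} of the derived Hecke algebra by invariant functions on $X\times X$ with values in group cohomology, and $\Mat(X;A)$ is a cochain version of his description. Hecke algebras with coefficients in an ungraded $G$-algebra, their description by fixed points, and their opposite algebras are treated in \cite[Theorem~5.1, Proposition~8.10]{WL}.

Closest to our argument is \cite[\S2.2.1]{SS}. As we explain in \S\ref{sec:SS}, the involution constructed there is transposition on $\Mat(X;J)$, where $J$ is an injective resolution of $\one$. That complex comes with no product. What we add is the use of the pair $(A,\tau)$ in place of $J$. Recent work \cite[\S1.6]{CKN} still refers to \cite{HM} for the lift, and we are not aware of an earlier proof by a formula on cochains.
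\end{remark}

\subsection{Weights and duality}

Heyer--Mann prove a more general statement \cite[Proposition~5.5.4]{HM}, in which $\one$ is replaced by any dualizable object $V$ of the derived category $\Rep_\Lambda(K)$. Let $\Hecke_K$ be the full $\D(\Lambda)$-enriched subcategory of $\Rep_\Lambda(G)$ on the objects $\cInd_K^GV$ with $V$ dualizable. The same formula covers this case.

\begin{theorem}\label{thm:weights}
Let $\Lambda$ be a commutative ring, $G$ a locally profinite group and $K\subseteq G$ a compact open subgroup.
\begin{enumerate}[(i)]
\item There is an involutive equivalence $\Hecke_K^\op\isoto\Hecke_K$ of $\D(\Lambda)$-enriched categories which sends $\cInd_K^GV$ to $\cInd_K^GV^\vee$ and restricts to $\Inv$ for $V=\one$.
\item As a functor to $\Rep_\Lambda(G)$, this equivalence is isomorphic to the cohomological duality $\RHom_G(-,\Cont_c(G,\Lambda))$.
\end{enumerate}
\end{theorem}
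\begin{proof}
Part (i) is Proposition~\ref{prop:weights} and part (ii) is Proposition~\ref{prop:duality}.
\end{proof}

\begin{remark}
In \cite{HM} the group $K$ is required to have finite $\Lambda$-cohomological dimension. We need no such hypothesis. For example, our construction applies to $G=\mathrm{GL}_2(\mathbb F_p(\!(t)\!))$ and $\Lambda=\mathbb F_p$, where no compact open subgroup satisfies it.

Cohomological duality goes back to Bernstein \cite{Ber} and Schneider--Stuhler \cite{SSt}; see \cite[\S7]{GHILZ} for a recent treatment. By \cite[Proposition~1.4.3]{HM} it is the prim duality from which Heyer--Mann obtain their equivalence. So under their hypothesis, part (ii) says that the two constructions give isomorphic functors. We do not compare the homotopies witnessing involutivity. Part (ii) is not used in the proof of any other statement.
\end{remark}

\subsection{Notation and conventions}

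We fix $\Lambda$ and $G$ throughout.
\begin{enumerate}[label=--]
\item A \emph{representation} is a smooth representation on a $\Lambda$-module, and $\Rep_\Lambda(G)$ is the derived category of $G$-representations. For $K$ open we put $\cInd_K^GV=\Lambda[G]\otimes_{\Lambda[K]}V$. The symbols $\Cont$ and $\Cont_c$ denote locally constant functions and those of compact support.
\item Complexes are cohomological and obey the Koszul sign rule. The tensor product $\otimes=\otimes_\Lambda$ and the Hom complex $\Hom_G$ are \emph{not} derived.
\item An \emph{injective resolution} of a bounded below complex $M$ is a quasi-isomorphism $M\to I_M$ to a bounded below complex of injective representations. The functor $\Hom_G(-,I_M)$ preserves quasi-isomorphisms. As usual, $\RHom_G(M,N)$ together with its composition law is given by $\Hom_G(I_M,I_N)$.
\item The opposite of a dg algebra or dg category has the product $(e,f)\mapsto(-1)^{|e||f|}fe$. An \emph{anti-involution} of a dg algebra $R$ is an isomorphism $R^\op\to R$ of dg algebras whose square is the identity.
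\end{enumerate}

\section{Cochains}\label{sec:cochains}

In \S\ref{sec:A} we establish the three properties of $A$ that we need. In \S\ref{sec:model} we deduce that $A$-linear maps compute derived homomorphisms between compact inductions.

\subsection{The cochain algebra}\label{sec:A}

\begin{lemma}\label{lem:A}
Let $A$ be as in Definition~\ref{def:A}.
\begin{enumerate}[(i)]
\item $A$ is a dg algebra on which $G$ acts smoothly, and $\tau$ is a $G$-equivariant anti-involution.
\item For every complex $M$ of $G$-representations, the map $\eta_M\colon M\to M\otimes A$, $m\mapsto m\otimes1$, is a quasi-isomorphism.
\item Let $K\subseteq G$ be a compact open subgroup, $V$ a $K$-representation that is projective over $\Lambda$, and $B$ a $G$-representation. Then $\Ext_G^i(\cInd_K^GV,B\otimes S)=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $d=\sum_i(-1)^i\delta_i$, where $\delta_i$ inserts $1$ in position $i$.

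(i) The $\delta_i$ satisfy the cosimplicial identities, so $d^2=0$. The product is associative with unit $1\in S$. For $a\in A^m$ and $b\in A^n$ we have $\delta_i(ab)=\delta_i(a)b$ if $i\le m$, and $\delta_i(ab)=a\delta_{i-m}(b)$ if $i>m$. Together with $\delta_{m+1}(a)b=a\delta_0(b)$, this gives the Leibniz rule.

On $A^n$ write $\tau=\epsilon_nr$, where $r$ reverses the factors and $\epsilon_n=(-1)^{n(n+1)/2}$. From $r\delta_i=\delta_{n+1-i}r$ we get $rd=(-1)^{n+1}dr$ on $A^n$. Since $S$ is commutative, $r(ab)=r(b)r(a)$. The identities $\epsilon_{n+1}=(-1)^{n+1}\epsilon_n$ and $\epsilon_{m+n}=(-1)^{mn}\epsilon_m\epsilon_n$ now give
\[
\tau d=d\tau,\qquad\tau(ab)=(-1)^{mn}\tau(b)\tau(a).
\]
Clearly $\tau^2=\id$, and all these maps commute with $G$.

(ii) Put $A^{-1}=\Lambda$ and $h(s_0\otimes\dots\otimes s_n)=s_0(1)\,s_1\otimes\dots\otimes s_n$. Then $h\delta_0=\id$ and $h\delta_i=\delta_{i-1}h$ for $i>0$, so $dh+hd=\id$ on the augmented complex. Thus $\Lambda\to A$ is a homotopy equivalence of complexes of $\Lambda$-modules, and it remains one after tensoring with $M$.

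(iii) Choose a set $T$ of representatives for $K\backslash G$. Every element of $S$ is left invariant under an open subgroup $U\subseteq K$, and $U\backslash G=(U\backslash K)\times T$ with $U\backslash K$ finite. Hence $S\cong\Lambda^T\otimes\Cont(K,\Lambda)$ as $K$-representations, with trivial action on $\Lambda^T$. So $B\otimes S\cong\Cont(K,B')$, where $B'=B\otimes\Lambda^T$ and $K$ acts both on the argument and on the values. The substitution $\varphi\mapsto(k\mapsto k^{-1}\varphi(k))$ turns this action into left translation alone.

With the latter action, $\Cont(K,-)$ is right adjoint to the forgetful functor from $K$-representations to $\Lambda$-modules. Restriction to $K$ is right adjoint to $\cInd_K^G$. All four functors are exact, so for $i>0$
\[
\Ext^i_G(\cInd_K^GV,B\otimes S)=\Ext^i_K(V,\Cont(K,B'))=\Ext^i_\Lambda(V,B')=0.\qedhere
\]
\end{proof}

\subsection{Derived homomorphisms}\label{sec:model}

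For Theorem~\ref{thm:main} only the case $V=\one$ of the next definition is needed, but the general case costs nothing.

\begin{definition}\label{def:M}
A complex of representations is \emph{strictly perfect} if it is bounded and its terms are finitely generated projective over $\Lambda$. An \emph{induced complex} is a complex $M=\cInd_K^GV$, where $K\subseteq G$ is a compact open subgroup and $V$ is a strictly perfect complex of $K$-representations. We regard $K$ and $V$ as part of the data.

Let $\cM$ be the dg category whose objects are the induced complexes, and in which
\[
\cM(M,N)\subseteq\Hom_G(M\otimes A,N\otimes A)
\]
is the subcomplex of right $A$-linear maps. Restriction along $\eta_M$ is an isomorphism of complexes
\[
\cM(M,N)\isoto\Hom_G(M,N\otimes A).
\]
\end{definition}

\begin{lemma}\label{lem:qis}
Let $M$ and $N$ be induced complexes and let $i\colon N\otimes A\to I$ be an injective resolution. Then $f\mapsto i\circ f$ is a quasi-isomorphism $\cM(M,N)\to\Hom_G(M\otimes A,I)$.
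\end{lemma}
\begin{proof}
By Lemma~\ref{lem:A}(ii) we may restrict along $\eta_M$, so the map in question becomes $\Hom_G(M,N\otimes A)\to\Hom_G(M,I)$. Write $M=\cInd_K^GV$. Filtering the bounded complex $V$ by degree, we may assume that $V$ is concentrated in degree $0$. Each term of $N\otimes A$ has the form $B\otimes S$, so it is acyclic for $\Hom_G(M,-)$ by Lemma~\ref{lem:A}(iii). A left exact functor preserves quasi-isomorphisms between bounded below complexes of acyclic objects, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:model}
Let $\Hecke$ be the dg category with the same objects as $\cM$ and with $\Hecke(M,N)=\RHom_G(M,N)$. There are dg functors $\cM\leftarrow\cT\to\Hecke$ that are the identity on objects and quasi-isomorphisms on Hom complexes. The class of a cocycle $f\in\cM(M,N)$ corresponds to the morphism $\eta_N^{-1}f\eta_M$ in the derived category.
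\end{proposition}
\begin{proof}
Choose injective resolutions $M\otimes A\to I_M$. By Lemma~\ref{lem:A}(ii) the $I_M$ are also injective resolutions of the $M$, so $\Hecke(M,N)=\Hom_G(I_M,I_N)$. Now apply Lemma~\ref{lem:zigzag} to the dg functor $M\mapsto M\otimes A$. Its hypothesis is Lemma~\ref{lem:qis}.
\end{proof}

\section{The anti-involution}\label{sec:involution}

We now prove Theorem~\ref{thm:main}. In \S\ref{sec:transpose} we repeat Example~\ref{ex:classical} over $A$, and in \S\ref{sec:SS} we compute the result on cohomology.

\subsection{Transposition}\label{sec:transpose}

\begin{lemma}\label{lem:finite}
Let $X=G/K$ and $Y=G/L$, with $K$ and $L$ compact open subgroups. For a $G$-stable subset $Z\subseteq Y\times X$ the following are equivalent:
\begin{enumerate}[(a)]
\item $Z$ is a finite union of $G$-orbits;
\item the fibers of $Z\to X$ are finite;
\item the fibers of $Z\to Y$ are finite.
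\end{enumerate}
\end{lemma}
\begin{proof}
The $G$-orbits in $Z$ correspond to the $K$-orbits in the fiber of $Z$ over $K\in X$. Every $K$-orbit in $Y$ is finite, because $K$ is compact and $Y$ is discrete. Hence (a) and (b) are equivalent, and by symmetry so are (a) and (c).
\end{proof}

Let $X=G/K$. By the lemma, for every complex $W$ of $G$-representations there is an isomorphism of complexes
\begin{equation}\label{eq:mat}
\Mat(X;W)\isoto\Hom_G(\Lambda[X],\Lambda[X]\otimes W),\qquad f\mapsto\Bigl([x]\mapsto\sum_y[y]\otimes f(y,x)\Bigr).
\end{equation}

\begin{proposition}\label{prop:transpose}
We have $\Mat(X;A)=\cM(\Lambda[X],\Lambda[X])$ as dg algebras. In particular, $\Mat(X;A)$ is connected to $\Hecke_K^\bullet$ by quasi-isomorphisms of dg algebras. The map $\dagger$ given by $f^\dagger(x,y)=\tau(f(y,x))$ is an anti-involution of $\Mat(X;A)$.
\end{proposition}
\begin{proof}
By \eqref{eq:mat}, the elements of $\cM(\Lambda[X],\Lambda[X])$ are the maps $[x]\otimes a\mapsto\sum_y[y]\otimes f(y,x)a$ with $f\in\Mat(X;A)$. These compose by the matrix product. This proves the first claim, and the second follows from Proposition~\ref{prop:model}.

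The conditions in Definition~\ref{def:Mat} are symmetric in the two variables, and $\tau$ is a $G$-equivariant chain map with $\tau^2=\id$. So $\dagger$ is a chain map from $\Mat(X;A)$ to itself with $\dagger^2=\id$. It fixes the identity matrix. Finally, by Lemma~\ref{lem:A}(i),
\begin{align*}
(ef)^\dagger(x,z)&=\sum_y\tau\bigl(e(z,y)f(y,x)\bigr)\\
&=(-1)^{|e||f|}\sum_yf^\dagger(x,y)\,e^\dagger(y,z)=(-1)^{|e||f|}(f^\dagger e^\dagger)(x,z).\qedhere
\end{align*}
\end{proof}

\begin{example}
Evaluation at the pairs $(gK,K)$, for $g$ in a set of double coset representatives, gives
\[
\Mat(X;A)\cong\bigoplus_{g\in K\backslash G/K}A^{K\cap gKg^{-1}}.
\]
By Lemma~\ref{lem:A}, the summand for $g$ computes $H^*(K\cap gKg^{-1},\Lambda)$. If $f(gK,K)=a$, then $f^\dagger(g^{-1}K,K)=g^{-1}\tau(a)$. For $G=K$ we obtain the continuous homogeneous cochains of $K$, and $\dagger$ is their reversal.
\end{example}

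\subsection{Comparison on cohomology}\label{sec:SS}

In this subsection $\Lambda$ is a field of characteristic $p$ and $G$ is a $p$-adic Lie group. We first recall the definition from \cite[\S2.2]{SS}.

For a $G$-representation $W$, realize $\cInd_K^GW$ as the space of compactly supported functions $\alpha\colon G\to W$ with $\alpha(gk)=k^{-1}\alpha(g)$ for $k\in K$, on which $G$ acts by left translation. On $(\cInd_K^GW)^K=\Hom_G(\Lambda[X],\cInd_K^GW)$ one has the involution
\[
\cJ(\alpha)(g)=g^{-1}\alpha(g^{-1}).
\]
Let $\one\to J$ be an injective resolution in non-negative degrees. The quasi-isomorphism $\Lambda[X]\to\cInd_K^GJ$ identifies the cohomology of $\Hom_G(\Lambda[X],\cInd_K^GJ)$ with $\Ext^*_G(\Lambda[X],\Lambda[X])$ \cite[Lemma~2.4]{SS}. The anti-involution of Schneider--Sorensen is the map induced by $\cJ$.

\begin{proposition}\label{prop:SS}
The maps $\dagger$ and $\cJ$ induce the same automorphism of $\Ext^*_G(\Lambda[X],\Lambda[X])$.
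\end{proposition}
\begin{proof}
The map $\alpha\mapsto\sum_{g\in G/K}[gK]\otimes g\alpha(g)$ is an isomorphism $\cInd_K^GW\cong\Lambda[X]\otimes W$, natural in $W$. By \eqref{eq:mat}, a $K$-invariant $\alpha$ therefore corresponds to the matrix $f\in\Mat(X;W)$ with $\alpha(g)=g^{-1}f(gK,K)$. The transpose $f^t(y,x)=f(x,y)$ corresponds to the function
\[
g\mapsto g^{-1}f(K,gK)=f(g^{-1}K,K)=g^{-1}\alpha(g^{-1}).
\]
So $\cJ$ is transposition on $\Mat(X;J)$.

Since $\one\to A$ is a quasi-isomorphism, $\one\to J$ extends to a $G$-equivariant chain map $\rho\colon A\to J$, unique up to homotopy. As $\tau(1)=1$, the map $\rho\tau$ is another such extension, so it is homotopic to $\rho$. Hence for a cocycle $f\in\Mat(X;A)$ the cocycles
\[
\rho\circ f^\dagger=(\rho\tau)\circ f^t\qquad\text{and}\qquad\rho\circ f^t=\cJ(\rho\circ f)
\]
are cohomologous in $\Mat(X;J)$. Finally, $f$ and $\rho\circ f$ define the same class in $\Ext^*_G(\Lambda[X],\Lambda[X])$, by the last assertion of Proposition~\ref{prop:model} and because $\rho$ is compatible with the maps from $\one$. The same holds for $f^\dagger$ and $\rho\circ f^\dagger$, which finishes the proof.
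\end{proof}

\section{Weights and duality}\label{sec:weights}

It remains to prove Theorem~\ref{thm:weights}. In \S\ref{sec:dualizable} we extend $\dagger$ to all of $\cM$. In \S\ref{sec:identify} we identify the resulting functor by testing it against the objects $\Lambda[G/U]$.

\subsection{Dualizable weights}\label{sec:dualizable}

To keep the involution strict, we now equip each induced complex $M=\cInd_K^GV$ with a choice of dual. By this we mean a strictly perfect complex $V'$ of $K$-representations and a $K$-invariant chain map $\langle-,-\rangle\colon V'\otimes V\to\Lambda$ that identifies $V'$ with $\Hom_\Lambda(V,\Lambda)$. Such a choice always exists and plays no role in the morphisms. We keep the name $\cM$ for the resulting equivalent dg category.

Put $M^\dagger=\cInd_K^GV'$, equipped with the dual $V$ and the pairing $\langle v,v'\rangle=(-1)^{|v||v'|}\langle v',v\rangle$. Then $M^{\dagger\dagger}=M$. For $M=\Lambda[G/K]$ we take $V=V'=\Lambda$, paired by multiplication, so that $M^\dagger=M$.

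\begin{proposition}\label{prop:weights}
The assignment $M\mapsto M^\dagger$ extends to a dg functor $\dagger\colon\cM^\op\to\cM$ with $\dagger^2=\id$, which on $\Mat(X;A)$ is the map of Proposition~\ref{prop:transpose}. For every $K$ it induces an involutive equivalence $\Hecke_K^\op\isoto\Hecke_K$ sending $\cInd_K^GV$ to $\cInd_K^GV^\vee$.
\end{proposition}
\begin{proof}
Let $M=\cInd_K^GV$ and $N=\cInd_L^GW$, and put $X=G/K$ and $Y=G/L$. We have $M=\bigoplus_{x\in X}M_x$ with $M_{gK}=g\otimes V$. The pairings $\langle g\otimes v',g\otimes v\rangle=\langle v',v\rangle$ identify $(M^\dagger)_x$ with the dual of $M_x$, compatibly with the action of $G$. The same applies to $N$.

Each $M_x$ is a bounded complex of finitely generated projective modules. Hence an element of $\cM(M,N)=\Hom_G(M,N\otimes A)$ is a $G$-equivariant family of entries
\[
f(y,x)\in\Hom_\Lambda(M_x,N_y\otimes A)=\Hom_\Lambda(M_x,N_y)\otimes A
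\]
in which, for each $x$, only finitely many are non-zero. The differential acts on the entries. Composition is the matrix product, where entries are multiplied by the rule $(\varphi\otimes a)(\psi\otimes b)=(-1)^{|a||\psi|}\varphi\psi\otimes ab$.

For $\varphi\colon M_x\to N_y$ let $\varphi^\vee\colon(N^\dagger)_y\to(M^\dagger)_x$ be the dual map, defined by $\langle\varphi^\vee w',v\rangle=(-1)^{|\varphi||w'|}\langle w',\varphi v\rangle$. As usual, $\varphi\mapsto\varphi^\vee$ is a chain map, $\varphi^{\vee\vee}=\varphi$, and $(\varphi\psi)^\vee=(-1)^{|\varphi||\psi|}\psi^\vee\varphi^\vee$. Put
\[
(\varphi\otimes a)^\dagger=\varphi^\vee\otimes\tau(a),\qquad f^\dagger(x,y)=f(y,x)^\dagger.
\]
The family $f^\dagger$ is $G$-equivariant, and it satisfies the finiteness condition by Lemma~\ref{lem:finite}. So $\dagger$ is a chain map $\cM(M,N)\to\cM(N^\dagger,M^\dagger)$ with $\dagger^2=\id$, and it preserves identities. On entries we have
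\begin{align*}
\bigl((\varphi\otimes a)(\psi\otimes b)\bigr)^\dagger
&=(-1)^{|a||\psi|+|\varphi||\psi|+|a||b|}\,\psi^\vee\varphi^\vee\otimes\tau(b)\tau(a)\\
&=(-1)^{(|\varphi|+|a|)(|\psi|+|b|)}\,(\psi\otimes b)^\dagger(\varphi\otimes a)^\dagger.
\end{align*}
Summing over the middle index gives $(ef)^\dagger=(-1)^{|e||f|}f^\dagger e^\dagger$. This proves the first claim.

The full subcategory of $\cM$ on the complexes induced from a fixed $K$ is stable under $\dagger$. By Proposition~\ref{prop:model} and Lemma~\ref{lem:strict}, this subcategory is equivalent to $\Hecke_K$, and $V'$ represents $V^\vee$. This proves the second claim.
\end{proof}

\subsection{Identifying the duality}\label{sec:identify}

Let $C=\Cont_c(G,\Lambda)$, with the first factor of $G\times G$ acting by left translation and the second by right translation. For a compact open subgroup $U$ and a representation of $G\times G$, we write $(-)^U$ for the invariants under $1\times U$. Thus $C^U=\Lambda[G/U]\eqqcolon P_U$.

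Let $G\times G$ act on $A$ through the first factor, and choose an injective resolution $j\colon C\otimes A\to I$ over $G\times G$. Then $I$ is also an injective resolution of $C$. Cohomological duality $\RHom_G(-,C)$, with values in smooth representations of the second factor, is given by the dg functor
\[
\DD(M)=\varinjlim_U\Hom_G(M,I^U).
\]

\begin{proposition}\label{prop:duality}
There is a $G$-equivariant quasi-isomorphism $M^\dagger\otimes A\to\DD(M\otimes A)$ which is a natural transformation of dg functors on $\cM^\op$.
\end{proposition}
\begin{proof}
We first check that $j\colon P_U\otimes A=(C\otimes A)^U\to I^U$ is an injective resolution. The functor $(-)^U$ has the exact left adjoint $B\mapsto B\boxtimes\Lambda[G/U]$, so the terms of $I^U$ are injective. It remains to see that the terms of $C\otimes A$ and of $I$ are acyclic for $1\times U$. The restriction of $C\otimes A^n$ to this group is the coinduced representation $\Cont(U,\bigoplus_{G/U}A^n)$, which is acyclic. For $I^n$ we use the continuity of the cohomology of profinite groups \cite[I, \S2.2, Proposition~8]{Ser}:
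\[
H^i(1\times U,I^n)=\varinjlim_{U'}H^i(U'\times U,I^n),
\]
where $U'$ runs over the compact open subgroups of $G$. For $i>0$ the right side vanishes, because restriction to an open subgroup preserves injectives.

Since $P_U^\dagger=P_U$, we can now form the composite
\[
(M^\dagger\otimes A)^U=\cM(P_U,M^\dagger)\xrightarrow{\ \dagger\ }\cM(M,P_U)\xrightarrow{\ j\circ-\ }\Hom_G(M\otimes A,I^U),
\]
whose source is the complex of $U$-invariants of $M^\dagger\otimes A$. It is natural in $M$ by Proposition~\ref{prop:weights}, and it is a quasi-isomorphism by Lemma~\ref{lem:qis}.

Next we vary $U$. For $U'\subseteq U$, the inclusion of the $U$-invariants into the $U'$-invariants of $M^\dagger\otimes A$ is precomposition with the projection $P_{U'}\to P_U$. The transpose of this projection is the inclusion $C^U\subseteq C^{U'}$. Hence the composites are compatible, and their filtered colimit is a quasi-isomorphism $M^\dagger\otimes A\to\DD(M\otimes A)$.

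Finally, an element $g\in G$ maps $U$-invariants to $gUg^{-1}$-invariants by precomposition with the map $P_{gUg^{-1}}\to P_U$, $[hgUg^{-1}]\mapsto[hgU]$. This map is induced by a bijection of bases, so its transpose is its inverse $[hU]\mapsto[hUg^{-1}]$. That is the action of $(1,g)$ on $C$. So the quasi-isomorphism is $G$-equivariant.
\end{proof}

\appendix

\section{Complexes}

The two lemmas below are standard. We include their proofs to keep the note self-contained.

\subsection{Differential graded categories}

The first lemma compares two dg categories that act on the same bimodule, by means of triangular matrices. This is a familiar device in the Morita theory of dg categories, for which see \cite{Kel}.

\begin{lemma}\label{lem:zigzag}
Let $F$ be a dg functor from a dg category $\cM$ to bounded below complexes of $G$-representations, and let $i_M\colon FM\to I_M$ be injective resolutions. Let $\Hecke$ be the dg category with the objects of $\cM$ and with $\Hecke(M,N)=\Hom_G(I_M,I_N)$. Suppose that all the maps
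\[
\cM(M,N)\to\Hom_G(FM,I_N),\qquad f\mapsto i_N\circ Ff,
\]
are quasi-isomorphisms. Then there are dg functors $\cM\leftarrow\cT\to\Hecke$ that are the identity on objects and quasi-isomorphisms on Hom complexes. If the classes of cocycles $f$ and $\varphi$ correspond, then $\varphi\circ i_M$ is homotopic to $i_N\circ Ff$.
\end{lemma}
\begin{proof}
Let $Z_M=I_M\oplus FM[1]$ be the cone of $i_M$; it is acyclic. Let $\cT(M,N)$ be the complex of pairs $(f,t)\in\cM(M,N)\times\Hom_G(Z_M,Z_N)$ in which $t$ has the form
\[
t=\begin{pmatrix}\varphi&h\\0&(Ff)[1]\end{pmatrix}.
\]
With componentwise composition this defines a dg category $\cT$. The assignments $(f,t)\mapsto f$ and $(f,t)\mapsto\varphi$ are dg functors, and both are surjective on Hom complexes. The upper right entry of $dt$ is
\[
dh\pm(i_N\circ Ff-\varphi\circ i_M),
\]
which gives the last assertion.

The kernel of $(f,t)\mapsto f$ is $\Hom_G(Z_M,I_N)$, which is acyclic because $Z_M$ is. The kernel of $(f,t)\mapsto\varphi$ is an extension of $\cM(M,N)$ by $\Hom_G(FM[1],I_N)$. By the formula for $dt$, its connecting map is $f\mapsto\pm\,i_N\circ Ff$. This is bijective on cohomology by assumption, so the second kernel is acyclic as well.
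\end{proof}

\begin{remark}\label{rem:infty}
Our proofs take place in dg categories, whereas \cite{HM} state their results in the derived $\infty$-category $\D(\Lambda)$. The translation is the usual one. The localization functor from complexes of $\Lambda$-modules to $\D(\Lambda)$ is lax symmetric monoidal \cite[Theorem~A.7]{NS}. It therefore sends dg algebras to objects of $\Alg(\D(\Lambda))$ and dg categories to $\D(\Lambda)$-enriched categories in the sense of \cite{GH}, compatibly with opposites. The dg functors of Lemma~\ref{lem:zigzag} become equivalences. Since $\dagger^2=\id$ holds strictly, no higher homotopies have to be supplied.
\end{remark}

\subsection{Strictly perfect complexes}

The second lemma is needed only for Theorem~\ref{thm:weights}.

\begin{lemma}\label{lem:strict}
Let $K$ be a profinite group. For $V\in\Rep_\Lambda(K)$ the following are equivalent:
\begin{enumerate}[(a)]
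\item $V$ is dualizable;
\item the underlying complex of $\Lambda$-modules is perfect;
\item $V$ is isomorphic to a strictly perfect complex.
\end{enumerate}
The dual of a strictly perfect complex $V$ is $\Hom_\Lambda(V,\Lambda)$.
\end{lemma}
\begin{proof}
The forgetful functor is symmetric monoidal, so (a) implies (b). A strictly perfect complex $V$ has the dual $\Hom_\Lambda(V,\Lambda)$ in the category of complexes, and tensor products with these two complexes need not be derived. This shows that (c) implies (a), and it proves the last assertion.

Assume (b). By descending induction we construct a quasi-isomorphism $u\colon P\to V$, where $P$ is bounded above and each $P^n$ is a finite sum of representations $\Lambda[K/U]$ with $U$ open. Suppose that $u\colon P^{>n}\to V$ has been constructed and that its cone $Q$ has no cohomology in degrees above $n$. For large $n$ we can start with $P^{>n}=0$. The complex $Q$ is perfect over $\Lambda$, so $H^n(Q)$ is finitely generated. Choose finitely many cocycles
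\[
(p_i,v_i)\in Q^n=P^{n+1}\oplus V^n,\qquad dp_i=0,\quad u(p_i)+dv_i=0,
\]
that generate $H^n(Q)$, and an open subgroup $U$ fixing all of them. Put $P^n=\bigoplus_i\Lambda[K/U]e_i$, with $de_i=-p_i$ and $u(e_i)=v_i$. The new cone has no cohomology in degrees $\ge n$, which completes the induction.

Choose $a$ such that, over $\Lambda$, the complex $V$ is quasi-isomorphic to a bounded complex of projective modules in degrees $\ge a$. Since $P$ is a bounded above complex of free modules, $H^i(P\otimes B)=0$ for all $i<a$ and all $\Lambda$-modules $B$. In particular $P^{\le a}$ is a free resolution of $E=\coker(P^{a-1}\to P^a)$, and $\Tor_1^\Lambda(E,B)=H^{a-1}(P\otimes B)=0$. So $E$ is flat and finitely presented, hence projective. The complex $E\to P^{a+1}\to P^{a+2}\to\cdots$ is strictly perfect and quasi-isomorphic to $P$, which proves (c).
\end{proof}

\end{document}
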